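\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\title{Colouring graphs with no induced diamond:\\ linear or arbitrary $\chi$-bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A block graph is a graph all of whose blocks are complete. Let $\mathcal H$ be a finite set of graphs that includes the diamond or the 4-cycle. We prove the following dichotomy. If $\mathcal H$ includes a block graph, then every $\chi$-bounded hereditary family of $\mathcal H$-free graphs has a linear $\chi$-binding function. If it does not, then every function $f$ with $f(n)\geq\max\{6,2n+1\}$ is the optimal $\chi$-binding function of some hereditary family of $\mathcal H$-free graphs. In particular, Esperet's conjecture that $\chi$-bounded families are polynomially $\chi$-bounded fails even for diamond-free graphs with no short holes. The second half of the dichotomy comes from a random hypergraph whose parts have very different sizes. The first half comes from linear programming duality and a random embedding.
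\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. The symbols $P_n$, $C_n$, $K_n$ and $K_{s,s}$ stand for paths, cycles, complete graphs and complete bipartite graphs, and $sK_1$ is the edgeless graph on $s$ vertices. The \emph{join} $G\vee H$ consists of disjoint copies of $G$ and $H$ and all edges between them. Thus $K_n-e=K_{n-2}\vee 2K_1$, and the \emph{diamond} is $K_4-e$. A \emph{hole} is an induced cycle of length at least four. A \emph{block graph} is a graph in which the vertex set of every cycle is a clique; equivalently, every block is complete. Forests and complete graphs are block graphs, while the diamond and the holes are not.

A graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$. A family $\mathcal G$ is \emph{hereditary} if it is closed under taking induced subgraphs. Following Gy\'arf\'as~\cite{Gy87}, such a family is \emph{$\chi$-bounded}, with \emph{$\chi$-binding function} $f$, if $\chi(G)\leq f(\omega(G))$ for all $G\in\mathcal G$. We call $f$ \emph{optimal} if, for every $n\geq2$, some $G\in\mathcal G$ has $\omega(G)=n$ and $\chi(G)=f(n)$. The Ramsey number $R(s,n)$ is the least order that forces a stable set of size $s$ or a clique of size $n$.

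Forbidding the diamond has repeatedly led to very small $\chi$-binding functions. For ($P_6$, diamond)-free graphs, Karthick and Mishra~\cite{KM18} obtained $2\omega+5$, Cameron, Huang and Merkel~\cite{CHM21} obtained $\omega+3$, and Goedgebeur, Huang, Ju and Merkel~\cite{GHJM23} obtained $\max\{6,\omega\}$. The last authors asked how far bounds of this kind extend to other hereditary families, and Ju and Huang~\cite{JH23} studied this for two forbidden graphs. Lan and Wang~\cite{LW26} recently proved the bound $\omega+3$ for ($P_7$, diamond)-free graphs. The 4-cycle has a similar effect. Nguyen and Oum~\cite{NO26} proved that $(T,K_{s,s})$-free graphs satisfy $\chi=O(R(s,\omega+1))$ for every tree $T$, which is linear for $K_{2,2}=C_4$. They proved a bound of the same type when a broom (for example a path) and a complete multipartite graph are forbidden, and asked for which other pairs it holds.

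These results suggest that the diamond or the 4-cycle might be responsible on its own: perhaps every $\chi$-bounded family without one of them has a linear, or at least a polynomial, $\chi$-binding function. Esperet~\cite{Es17} conjectured a polynomial bound for all $\chi$-bounded families. Carbonero, Hompe, Moore and Spirkl~\cite{CHMS23} constructed $K_4$-free graphs of arbitrarily large chromatic number whose triangle-free induced subgraphs are 4-colourable. Bria\'nski, Davies and Walczak~\cite{BDW24} extended the construction and disproved Esperet's conjecture. They showed that every $f$ with $f(n)\geq\binom{3n+1}{3}$ for $n\geq2$ is an optimal $\chi$-binding function. Further extensions are due to Gir\~ao et al.~\cite{GIP24}. The graphs of~\cite{CHMS23,BDW24} have large complete multipartite induced subgraphs, so they contain many diamonds and 4-cycles.

Chudnovsky, Cook, Davies and Oum~\cite{CCDO26} began the study of where Esperet's conjecture survives. They call a hereditary family \emph{Pollyanna} if all its $\chi$-bounded hereditary subfamilies have polynomial $\chi$-binding functions. They proved that forbidding a bull, a bowtie, a lollipop, a pineapple or a disjoint union of cliques gives a Pollyanna family. They also proved that a finite set $\mathcal H$ gives a Pollyanna family only if it includes what they call a willow. Complete multipartite graphs are willows, so this says nothing about the diamond or $C_4$. Rahimi and Mojdeh~\cite{RM26} treated some subfamilies of diamond-free graphs. To our knowledge, it has remained open whether diamond-free graphs or $C_4$-free graphs are Pollyanna.

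\subsection*{Our Contributions}

We show that neither family is Pollyanna, and we determine exactly which finite sets of further forbidden graphs restore Esperet's conjecture.

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be a finite set of graphs that includes the diamond or $C_4$.
\begin{enumerate}[(i)]
\item If $\mathcal H$ includes a block graph, then every $\chi$-bounded hereditary family of $\mathcal H$-free graphs has a linear $\chi$-binding function.
\item If $\mathcal H$ includes no block graph, then every integer-valued function $f$ with $f(1)=1$ and $f(n)\geq\max\{6,2n+1\}$ for $n\geq2$ is the optimal $\chi$-binding function of some hereditary family of $\mathcal H$-free graphs.
\end{enumerate}
\end{theorem}

Part (ii) holds for every finite $\mathcal H$ without a block graph (Theorem~\ref{thm:arbitrary}). It strengthens the theorem of Bria\'nski, Davies and Walczak in two ways: the cubic threshold becomes linear, and the graphs look like block graphs on all small vertex sets. It also shows that the $H$-free graphs can be Pollyanna only if $H$ is a block graph. All the forbidden graphs listed above from~\cite{CCDO26} are block graphs.

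Part (i) follows from a partition theorem that does not assume $\chi$-boundedness (Theorem~\ref{thm:partition}). That theorem applies to $K_{s,s}$ and to $K_q\vee sK_1$, and its bound is tight up to a constant factor. One consequence is that $(T,K_n-e)$-free graphs have a linear $\chi$-binding function for every forest $T$ that satisfies the Gy\'arf\'as--Sumner conjecture (Corollary~\ref{cor:forest}).

We use several earlier ideas. Random graphs with parts of very different sizes go back to Pyber, R\"odl and Szemer\'edi~\cite{PRS95}, and Janzer, Steiner and Sudakov~\cite{JSS24} used them to combine large chromatic number with sparse subgraphs. We remove short cycles as Erd\H{o}s and Hajnal~\cite{EH66} did. The case of a tree and $K_{s,s}$ in Theorem~\ref{thm:partition} follows from~\cite{NO26}, and random embeddings of trees in graphs without large bicliques appear in~\cite{HMST25}.

Section~\ref{sec:pre} collects standard tools. Section~\ref{sec:hyper} constructs the hypergraph, from which part (ii) is derived in Section~\ref{sec:arbitrary}. Part (i) is proved in Section~\ref{sec:linear}, and Section~\ref{sec:conclude} lists some open problems.

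\section{Preliminaries}\label{sec:pre}

A hypergraph is \emph{$p$-uniform} if all its hyperedges have $p$ vertices. A \emph{cycle of length $\ell\geq2$} in a hypergraph consists of distinct vertices $v_1,\ldots,v_\ell$ and distinct hyperedges $E_1,\ldots,E_\ell$ with $v_i,v_{i+1}\in E_i$, indices modulo $\ell$. The \emph{shadow} of a hypergraph is the graph on the same vertex set in which two vertices are adjacent when some hyperedge contains both.

\begin{lemma}\label{lem:shadow}
Let $g\geq3$, and let $G$ be the shadow of a hypergraph with no cycle of length at most $g$. Then every cycle of $G$ of length at most $g$, and every clique of $G$ with at least two vertices, lies in a hyperedge.
\end{lemma}

\begin{proof}
Let $v_1\cdots v_\ell$ be a cycle of $G$ with $\ell\leq g$, and choose hyperedges $E_i\supseteq\{v_i,v_{i+1}\}$. Then $v_1E_1v_2\cdots v_\ell E_\ell v_1$ is a closed walk in the vertex--hyperedge incidence graph. That graph has no cycle of length at most $2g$, so the edges of the walk form a tree. The walk visits each $v_i$ only once, so it leaves $v_i$ along the edge by which it arrived. Hence all the $E_i$ are equal.

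Now let $u,v$ be distinct vertices of a clique. Exactly one hyperedge $E$ contains both. Every other vertex of the clique forms a triangle with $u$ and $v$, and therefore lies in $E$.
\end{proof}

We need the following forms of Chernoff's inequality and Farkas' lemma.

\begin{lemma}[\cite{JLR00}]\label{lem:chernoff}
Let $Z$ be a binomial random variable with mean $\mu$. Then $\Pr[Z\leq\mu/2]\leq e^{-\mu/8}$, and $\Pr[Z\geq2d]\leq e^{-d/3}$ for every $d\geq\mu$.
\end{lemma}

\begin{lemma}[\cite{Sc86}]\label{lem:farkas}
If the system $Ax\leq c$, $x\geq0$ has no real solution, then there is a vector $w\geq0$ with $w^{T}A\geq0$ and $w^{T}c<0$.
\end{lemma}

Finally, $R(2,\omega+1)=\omega+1$, and the Erd\H{o}s--Szekeres bound gives $R(s,\omega+1)\leq(\omega+1)^{s-1}$.

\section{The Structure of a Layered Random Hypergraph}\label{sec:hyper}

Fix integers $k\geq p\geq2$ and $g\geq3$, and let $t$ be an integer that is sufficiently large in terms of them. Define
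\[
d_0=t,\qquad d_{j+1}=d_j^{\,30p}\quad(0\leq j<k),\qquad M=d_k^{\,2g+2}.
\]
Each of these numbers is a fixed power of $t$. Let $V$ be the union of disjoint \emph{layers} $V_1,\ldots,V_k$ with $|V_j|=M/d_j$. Since $t$ is large, $|V|\leq M$. For $S\subseteq V$, put
\[
\delta_j(S)=\frac{|S\cap V_j|}{|V_j|}.
\]
Call $S$ \emph{light} if $\delta_j(S)\leq d_j^{-20}$ for all $j\in\{1,\ldots,k\}$. Every subset of a light set is light.

\begin{lemma}\label{lem:hyper}
There is a $p$-uniform hypergraph $\mathcal E$ on $V$ with the following properties.
\begin{enumerate}[(1)]
\item Every hyperedge has at most one vertex in each layer, and there is no cycle of length at most $g$.\label{p:girth}
\item Every vertex of $V_j$ lies in at most $2d_j$ hyperedges.\label{p:degree}
\item Let $0\leq j<k$, and let $L\subseteq\{j+1,\ldots,k\}$ with $1\leq|L|\leq p$. If $S\subseteq V$ satisfies $\delta_l(S)\geq d_j^{-22}$ for all $l\in L$, then some hyperedge meets $S\cap V_l$ for all $l\in L$.\label{p:dense}
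\item Every nonempty light set $Y$ satisfies $\sum_{E\in\mathcal E}\max\{|E\cap Y|-1,0\}<\frac76|Y|$.\label{p:sparse}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose sets $E_1,\ldots,E_M$ independently as follows. For each one, choose $p$ of the $k$ layers uniformly at random, and then choose one vertex uniformly and independently from each of these layers. We regard the $E_i$ as distinct hyperedges, so two equal sets form a cycle of length two. An event is \emph{likely} if its probability tends to $1$ as $t\to\infty$.

\begin{claim}\label{clm:degree}
It is likely that $E_1,\ldots,E_M$ satisfy~\ref{p:degree} and form at most $M/d_k$ cycles of length at most $g$.
\end{claim}

\begin{proof}
The degree of a vertex of $V_j$ is binomial with mean at most $M/|V_j|=d_j$. By Lemma~\ref{lem:chernoff}, property~\ref{p:degree} fails with probability at most $Me^{-t/3}$, which tends to $0$.

Two given vertices both lie in $E_i$ with probability at most $(d_k/M)^2$. So the expected number of cycles of length at most $g$ is at most
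\[
\sum_{\ell=2}^{g}|V|^\ell M^\ell(d_k/M)^{2\ell}\leq g\,d_k^{\,2g}.
\]
Since $M/d_k=d_k^{\,2g+1}$, the claim follows from Markov's inequality.
\end{proof}

\begin{claim}\label{clm:dense}
It is likely that, for all $j$, $L$ and $S$ as in~\ref{p:dense}, more than $M/d_k$ of the $E_i$ meet $S\cap V_l$ for all $l\in L$.
\end{claim}

\begin{proof}
Fix $j$ and put $m=M/d_{j+1}$, so that $m\geq M/d_k$. Only the part of $S$ in $V_{j+1}\cup\cdots\cup V_k$ matters, and this union has at most $km$ vertices. So there are at most $2^{k+km}$ pairs $(L,S)$ to consider.

Fix one such pair. The layers chosen for $E_i$ include those indexed by $L$ with probability at least $2^{-k}$. Hence the number of $E_i$ with the required property is binomial with mean
\[
\mu\geq2^{-k}d_j^{-22p}M=2^{-k}d_j^{\,8p}\,m\geq32km.
\]
By Lemma~\ref{lem:chernoff}, this number is at most $m$ with probability at most $e^{-4km}$. As $2^{k+km}e^{-4km}$ tends to $0$ and there are only $k$ values of $j$, the claim follows.
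\end{proof}

\begin{claim}\label{clm:sparse}
It is likely that $E_1,\ldots,E_M$ satisfy~\ref{p:sparse}.
\end{claim}

\begin{proof}
Let $Y$ be a light set of size $y\geq1$, and put $\xi=y/M$. Then
\[
\xi=\sum_{j=1}^k\frac{\delta_j(Y)}{d_j}\leq\xi_0:=k\,d_1^{-21},
\]
and $\xi_0$ tends to $0$. For each $j$ we have both $\delta_j(Y)\leq d_j^{-20}$ and $\delta_j(Y)\leq\xi d_j$. Multiplying the first inequality by the twentieth power of the second gives $\delta_j(Y)^{21}\leq\xi^{20}$. Therefore
\[
\sum_{j=1}^k\delta_j(Y)\leq\sigma:=k\,\xi^{20/21}.
\]
A union bound over sets of $a$ layers now shows that $\Pr[\,|E_i\cap Y|\geq a\,]\leq\sigma^a$ for every $a\geq1$.

Put $\lambda=k^{-2}\xi^{-19/21}$. Since $\xi\leq\xi_0$ and $t$ is large, we have $\lambda\geq1$ and $\lambda\sigma\leq\frac12$. Also $\lambda\sigma^2=\xi$. The variables $W_i=\max\{|E_i\cap Y|-1,0\}$ are independent, and
\[
\mathbb E\big[\lambda^{W_i}\big]\leq1+\sum_{a\geq2}\lambda^{a-1}\sigma^a\leq1+2\xi.
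\]
By Markov's inequality,
\[
\Pr\Big[\sum_{i=1}^M W_i\geq\tfrac76y\Big]\leq\lambda^{-7y/6}(1+2\xi)^M\leq\big(e^2k^{7/3}\xi^{19/18}\big)^y.
\]
There are at most $\binom My\leq(e/\xi)^y$ sets of size $y$. So~\ref{p:sparse} fails with probability at most
\[
\sum_{y\geq1}\big(e^3k^{7/3}\xi_0^{1/18}\big)^y,
\]
which tends to $0$.
\end{proof}

Fix an outcome for which the events in all three claims occur, and delete one hyperedge from each cycle of length at most $g$. The remaining hypergraph satisfies~\ref{p:girth}. Deleting hyperedges preserves~\ref{p:degree} and~\ref{p:sparse}. At most $M/d_k$ hyperedges were deleted, so~\ref{p:dense} holds by Claim~\ref{clm:dense}.
\end{proof}

\section{The $\chi$-Binding Functions of Diamond-Free Graphs}\label{sec:arbitrary}

The goal of this section is the next theorem, which contains Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:arbitrary}
Let $\mathcal H$ be a finite set of graphs, none of which is a block graph. Let $f$ be an integer-valued function with $f(1)=1$ and $f(n)\geq\max\{6,2n+1\}$ for $n\geq2$. Then $f$ is the optimal $\chi$-binding function of some hereditary family of $\mathcal H$-free graphs.
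\end{theorem}

We deduce it from a statement about single graphs.

\begin{theorem}\label{thm:single}
For all integers $k\geq p\geq2$ and $g\geq3$ there is a graph $G$ such that
\begin{enumerate}[(a)]
\item $\omega(G)=p$ and $\chi(G)=k$;
\item every induced subgraph of $G$ with at most $g$ vertices is a block graph; and
\item every induced subgraph $H$ of $G$ with $\omega(H)<p$ satisfies $\chi(H)\leq\max\{6,2\omega(H)+1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Choose $g\geq3$ so that every member of $\mathcal H$ has at most $g$ vertices. For each $p\geq2$, let $G_p$ be the graph given by Theorem~\ref{thm:single} with $k=f(p)$. Let $\mathcal G$ consist of all induced subgraphs of the graphs $G_p$. This family is hereditary, and it is $\mathcal H$-free by~(b).

Let $H$ be an induced subgraph of $G_p$ with $\omega(H)=n\geq2$. If $n=p$, then $\chi(H)\leq\chi(G_p)=f(n)$. If $n<p$, then $\chi(H)\leq f(n)$ by~(c). So $f$ is a $\chi$-binding function for $\mathcal G$, and the graphs $G_n$ show that it is optimal.
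\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\mathcal E$ be the hypergraph of Lemma~\ref{lem:hyper}, where $t\geq2k$, and let $G$ be its shadow. By~\ref{p:dense}, $\mathcal E$ has a hyperedge. So~\ref{p:girth} and Lemma~\ref{lem:shadow} give $\omega(G)=p$ and statement~(b).

The layers are stable, so $\chi(G)\leq k$. Suppose that $G$ has a colouring with $k-1$ colours. In each layer, some colour occupies at least a fraction $1/k\geq d_0^{-22}$ of the vertices. The same colour does so in two layers. Applying~\ref{p:dense} with $j=0$ to this colour class gives an edge inside it, a contradiction. This proves~(a).

For~(c), let $H=G[S]$ and $r=\omega(H)<p$. For $1\leq j<l\leq k$, call $l$ \emph{$j$-heavy} if $\delta_l(S)\geq d_j^{-22}$. Let $X_j$ be the set of vertices of $S\cap V_j$ that have a neighbour in $S\cap V_l$ for some $l>j$ that is not $j$-heavy. Put $X=X_1\cup\cdots\cup X_k$.

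\begin{claim}\label{clm:heavy}
For each $j$, at most $r$ indices are $j$-heavy.
\end{claim}

\begin{proof}
Otherwise, let $L$ consist of $r+1\leq p$ such indices. By~\ref{p:dense}, some hyperedge has at least $r+1$ vertices in $S$. These vertices form a clique of $H$, a contradiction.
\end{proof}

\begin{claim}\label{clm:light}
The set $X$ is light.
\end{claim}

\begin{proof}
Suppose that $l>j$ is not $j$-heavy. By~\ref{p:degree}, the number of hyperedges meeting $S\cap V_l$ is at most $2d_l\cdot d_j^{-22}|V_l|=2Md_j^{-22}$. Each of them has at most one vertex in $V_j$. Summing over $l$ gives $|X_j|\leq2kMd_j^{-22}$. Hence $\delta_j(X)\leq2k\,d_j^{-21}\leq d_j^{-20}$.
\end{proof}

\begin{claim}\label{clm:colourX}
The graph $G[X]$ is $\max\{3,r\}$-colourable.
\end{claim}

\begin{proof}
Otherwise there is a nonempty set $Y\subseteq X$ such that $G[Y]$ has minimum degree at least $\max\{3,r\}$. Call $E\cap Y$ a \emph{trace} if $E\in\mathcal E$ and $|E\cap Y|\geq2$. A trace is a clique of $H$, so it has at most $r$ vertices. Hence every vertex of $Y$ lies in at least two traces. If it lies in exactly two, then one of them has at least three vertices.

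Let each trace $Q$ give weight $1-1/|Q|$ to each of its vertices. Every vertex of $Y$ receives weight at least $\min\{\frac32,\frac12+\frac23\}=\frac76$. Thus $\sum_Q(|Q|-1)\geq\frac76|Y|$. But $Y$ is light by Claim~\ref{clm:light}, so this contradicts~\ref{p:sparse}.
\end{proof}

We colour $H$ in two steps.

$\bullet$ Choose colours $c_k,c_{k-1},\ldots,c_1\in\{1,\ldots,r+1\}$ in this order, so that $c_j\neq c_l$ whenever $l$ is $j$-heavy. This is possible by Claim~\ref{clm:heavy}. Give colour $c_j$ to every vertex of $(S\cap V_j)\setminus X$. If an edge of $H-X$ joins $V_j$ to $V_l$ with $j<l$, then $l$ is $j$-heavy by the definition of $X_j$. So its ends have different colours.

$\bullet$ Colour $X$ with $\max\{3,r\}$ new colours, using Claim~\ref{clm:colourX}.

Altogether we have used at most $r+1+\max\{3,r\}\leq\max\{6,2r+1\}$ colours.
\end{proof}

For example, take $p=3$. We obtain graphs of arbitrarily large chromatic number in which every edge lies in exactly one triangle, there are no short holes, and every triangle-free induced subgraph is 6-colourable.

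\section{Colouring Graphs with No Induced Block Graph}\label{sec:linear}

We now turn to the other half of the dichotomy.

\begin{theorem}\label{thm:partition}
Let $B$ be a block graph, let $q\geq1$ and $s\geq2$, and let $F$ be $K_{s,s}$ or $K_q\vee sK_1$. There are constants $r$ and $C$ such that the vertex set of every $(B,F)$-free graph $G$ can be partitioned into at most $C\cdot R(s,\omega(G)+1)$ sets, each inducing a $K_r$-free graph.
\end{theorem}

The number of sets is best possible up to a constant factor whenever $B$ has a stable set of size $s$. Indeed, take a graph on $R(s,\omega+1)-1$ vertices with no stable set of size $s$ and no clique of size $\omega+1$. It is $(B,F)$-free, and its $K_r$-free induced subgraphs have fewer than $R(s,r)$ vertices.

\begin{corollary}\label{cor:pollyanna}
Let $\mathcal H$ be a finite set of graphs that includes $K_{s,s}$ or $K_q\vee sK_1$, where $q\geq1$ and $s\geq2$. Then the family of $\mathcal H$-free graphs is Pollyanna if and only if $\mathcal H$ includes a block graph. In that case, each of its $\chi$-bounded hereditary subfamilies satisfies $\chi=O(R(s,\omega+1))$.
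\end{corollary}

\begin{proof}
If $\mathcal H$ includes no block graph, apply Theorem~\ref{thm:arbitrary} with $f(n)=2^{n+1}$ for $n\geq2$. Otherwise, let $G$ belong to a hereditary family of $\mathcal H$-free graphs with $\chi$-binding function $f$. Each set in the partition from Theorem~\ref{thm:partition} can be coloured with $\max_{n<r}f(n)$ colours, which is a constant. Hence $\chi(G)=O(R(s,\omega(G)+1))$, and this is bounded by a polynomial in $\omega(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(ii) follows from Theorem~\ref{thm:arbitrary}. Part~(i) is the case $s=2$ of Corollary~\ref{cor:pollyanna}, since the diamond is $K_2\vee2K_1$ and $C_4=K_{2,2}$.
\end{proof}

Forests are block graphs, so we also obtain the following.

\begin{corollary}\label{cor:forest}
Let $T$ be a forest such that the $T$-free graphs are $\chi$-bounded. Then $(T,K_q\vee sK_1)$-free graphs satisfy $\chi=O(R(s,\omega+1))$ for all $q\geq1$ and $s\geq2$. In particular, $(T,K_n-e)$-free graphs have a linear $\chi$-binding function for every $n\geq3$.
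\end{corollary}

The Gy\'arf\'as--Sumner conjecture states that every forest satisfies the hypothesis. It is known, for example, for trees of radius two~\cite{KP94} and for subdivided stars~\cite{Sc97}.

\subsection{Lemmas}

Let $z$ assign a nonnegative weight $z_K$ to each $r$-vertex clique $K$ of $G$. For distinct vertices $u$ and $v$, put
\[
z(u)=\sum_{K\ni u}z_K,\qquad z(u,v)=\sum_{K\supseteq\{u,v\}}z_K.
\]
We call $z$ a \emph{$D$-spread weighting} if it is not identically zero and $z(u,v)\leq z(u)/D$ for all distinct $u$ and $v$.

\begin{lemma}\label{lem:spread}
Let $r\geq2$ and $D\geq1$ be integers, and let $G$ be a graph. Then $V(G)$ can be partitioned into at most $2r^2D+1$ sets inducing $K_r$-free graphs, or the $r$-vertex cliques of $G$ have a $D$-spread weighting.
\end{lemma}

\begin{proof}
Take a variable $x_{uv}\geq0$ for each ordered pair of distinct vertices, and consider the system
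\[
\sum_{v\neq u}x_{uv}\leq D\ \text{ for each vertex }u,\qquad
\sum_{u,v\in K,\ u\neq v}x_{uv}\geq1\ \text{ for each $r$-vertex clique }K.
\]
Suppose that it has a solution. Draw an arc from $u$ to $v$ whenever $x_{uv}\geq1/r^2$. Every vertex has out-degree at most $r^2D$, so the underlying graph is $2r^2D$-degenerate and has a proper colouring with $2r^2D+1$ colours. Every $r$-vertex clique of $G$ contains both ends of some arc, so it is not monochromatic. The colour classes form the required partition.

Now suppose that there is no solution. By Lemma~\ref{lem:farkas}, there are numbers $y_u\geq0$ and $z_K\geq0$ with
\[
z(u,v)\leq y_u\ \text{ for all }u\neq v,\qquad\sum_Kz_K>D\sum_uy_u.
\]
As long as some vertex $u$ has $0<z(u)<Dy_u$, reset $z_K$ to zero for all cliques $K$ containing $u$. This happens at most once for each $u$, and it lowers the total weight by less than $Dy_u$. So the final weighting is not identically zero, and it still satisfies $z(u,v)\leq y_u$. Every vertex $u$ now has $z(u)=0$ or $z(u)\geq Dy_u$. In both cases $z(u,v)\leq z(u)/D$ for all $v\neq u$.
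\end{proof}

The next lemma is needed only for $F=K_{s,s}$. Splitting a graph according to neighbourhoods in a maximum stable set, as we do in its proof, is an idea of Wagon~\cite{Wa80} in complementary form.

\begin{lemma}\label{lem:biclique}
Let $G$ be $K_{s,s}$-free, and let $\rho=R(s,\omega(G)+1)$. Let $b\geq1$ be an integer, and put $m=4sb^2$ and $D=m2^{m+1}\rho$. Let $X$ and $X'$ be independent random vertices of $G$, each taking any given value with probability at most $1/D$. Then $X$ and $X'$ are adjacent with probability at most $1/b^2$.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices that are adjacent to $X'$ with probability at least $1/(2b^2)$.

Suppose that $A$ contains a stable set $I$ of size $m$. The expected number of neighbours of $X'$ in $I$ is at least $m/(2b^2)=2s$. So $X'$ has at least $s$ neighbours in $I$ with probability at least $s/m$. However, the common neighbourhood of any $s$ vertices of $I$ contains no stable set of size $s$, and therefore has fewer than $\rho$ vertices. So the same probability is at most $2^m\rho/D=1/(2m)$, a contradiction.

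Thus a maximum stable set $I$ of $G[A]$ has fewer than $m$ vertices. For $J\subseteq I$, let $A_J$ be the set of vertices of $A\setminus I$ whose neighbourhood in $I$ is exactly $J$. Suppose that $A_J$ contains a stable set $J'$ of size $s$. If $|J|\geq s$, then $J\cup J'$ contains an induced $K_{s,s}$. If $|J|<s$, then $(I\setminus J)\cup J'$ is a stable set larger than $I$. Both are impossible, so $|A_J|<\rho$.

It follows that $|A|\leq m+2^m\rho\leq2^{m+1}\rho$, and so $\Pr[X\in A]\leq1/m\leq1/(2b^2)$. Given that $X$ takes any value outside $A$, it is adjacent to $X'$ with probability less than $1/(2b^2)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}

Adding a new vertex with exactly one neighbour in each component of $B$ gives a connected block graph that contains $B$. So we may assume that $B$ is connected and has $b\geq2$ vertices. Let $G$ be $(B,F)$-free, and put $\rho=R(s,\omega(G)+1)$. We choose the parameters as follows.

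$\bullet$ If $F=K_{s,s}$, let $r=b$ and let $D$ be as in Lemma~\ref{lem:biclique}.

$\bullet$ If $F=K_q\vee sK_1$, let $r=2qb^2+1$ and $D=2^{r+1}b^2\rho$.

In both cases $r\geq b$ and $D\geq b^2$, and $r$ and $D/\rho$ depend only on $B$ and $F$. By Lemma~\ref{lem:spread}, it is enough to show that the $r$-vertex cliques of $G$ have no $D$-spread weighting. Suppose that $z$ is one. We use it to find an induced copy of $B$.

Choose a clique $K$ with probability proportional to $z_K$, and list its vertices in a uniformly random order $Y_1,\ldots,Y_r$. For $1\leq a\leq r$, let $\mu_a$ be the distribution of $(Y_1,\ldots,Y_a)$. It is invariant under permuting the coordinates, and each coordinate has distribution $\mu_1$. Let $U=\{v:z(v)>0\}$ be the support of $\mu_1$.

We define a random map $\varphi:V(B)\to U$. Select a root of $B$ and choose its image according to $\mu_1$. While there is a block $Q$ in which exactly one vertex $u$ has been mapped, map the other vertices of $Q$ according to $\mu_{|Q|}$, conditioned on the value $\varphi(u)$ and using fresh randomness. The blocks and cut vertices of $B$ form a tree, so every block is treated exactly once. If $n(u)$ denotes the number of blocks containing $u$, then a given map $\varphi$ is obtained with probability
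\[
\frac{\prod_Q\mu_{|Q|}(\varphi|_Q)}{\prod_{u\in V(B)}\mu_1(\varphi(u))^{\,n(u)-1}}.
\]
In particular, the distribution of $\varphi$ does not depend on the root. Adjacent vertices of $B$ lie in a common block, so their images are distinct and adjacent.

\begin{claim}\label{clm:pair}
Let $u$ and $u'$ be distinct nonadjacent vertices of $B$. Then $\varphi(u)$ and $\varphi(u')$ are equal or adjacent with probability at most $2/b^2$.
\end{claim}

\begin{proof}
Let $u=u_0,u_1,\ldots,u_\ell=u'$ be a shortest path in $B$. Then $\ell\geq2$, and the edges of the path lie in different blocks because blocks are cliques. Take $u_1$ as the root, write $X_i=\varphi(u_i)$, and condition on the value of $X_1$.

Define a \emph{step} from $x\in U$ as follows: choose a clique $K\ni x$ with probability $z_K/z(x)$, and move to a uniformly random vertex of $K\setminus\{x\}$. This is the distribution of $Y_2$ given $Y_1=x$. Hence $X_0$ is obtained from $X_1$ by one step and, independently, $X_2,\ldots,X_\ell$ are obtained from $X_1$ by successive steps.

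A step from $x$ reaches a given vertex $v\neq x$ with probability
\[
\frac{z(x,v)}{(r-1)z(x)}\leq\frac1D.
\]
So $X_0$ and $X_\ell$ are independent, and each takes any given value with probability at most $1/D$. In particular, $\Pr[X_0=X_\ell]\leq1/D\leq1/b^2$. It remains to show that they are adjacent with probability at most $1/b^2$.

\case{1} $F=K_{s,s}$.

This is Lemma~\ref{lem:biclique}.

\case{2} $F=K_q\vee sK_1$.

Let $K$ be the clique chosen in the step from $X_{\ell-1}$ to $X_\ell$. Let $Z(K)$ be the set of vertices of $G$ with at least $q$ neighbours in $K$. Since $G$ is $F$-free, the common neighbourhood of any $q$ vertices of $K$ contains no stable set of size $s$, and so it has fewer than $\rho$ vertices. Hence $|Z(K)|\leq2^r\rho$. As $X_0$ is independent of $K$,
\[
\Pr[X_0\in Z(K)]\leq\frac{2^r\rho}{D}=\frac1{2b^2}.
\]
Now fix $X_0$, $X_{\ell-1}$ and $K$ with $X_0\notin Z(K)$. The vertex $X_\ell$ is uniform in a set of $r-1$ vertices of $K$, fewer than $q$ of which are adjacent to $X_0$. So $X_\ell$ is adjacent to $X_0$ with probability at most $q/(r-1)=1/(2b^2)$. Adding the two bounds proves the claim.
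\end{proof}

There are at most $\binom b2$ nonadjacent pairs in $B$, and $\binom b2\cdot2/b^2<1$. By Claim~\ref{clm:pair}, with positive probability $\varphi$ maps every nonadjacent pair to two distinct nonadjacent vertices. Then $\varphi(V(B))$ induces a copy of $B$ in $G$, a contradiction. \qed

\section{Conclusion}\label{sec:conclude}

We have shown that forbidding the diamond or the 4-cycle does not by itself limit how fast a $\chi$-binding function can grow. Among families defined by finitely many forbidden induced subgraphs, a limit appears exactly when a block graph is forbidden as well, and the limit is then linear.

Two questions remain. First, we do not know whether the bound $\max\{6,2\omega+1\}$ in Theorem~\ref{thm:single} can be replaced by $\omega$ plus a constant. For triangle-free induced subgraphs the value 6 cannot be lowered below 3: a diamond-free graph whose triangle-free induced subgraphs are all bipartite has no odd hole or odd antihole, and is therefore perfect~\cite{CRST06}. When diamonds are allowed, the value 4 is attained in~\cite{CHMS23}. Second, it would be interesting to know whether Corollary~\ref{cor:pollyanna} holds for every complete multipartite graph in place of $K_{s,s}$ and $K_q\vee sK_1$.

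\begin{thebibliography}{99}
\small

\bibitem{BDW24} M.~Bria\'nski, J.~Davies and B.~Walczak. Separating polynomial $\chi$-boundedness from $\chi$-boundedness. \emph{Combinatorica} 44, 2024.

\bibitem{CHM21} K.~Cameron, S.~Huang and O.~Merkel. An optimal $\chi$-bound for ($P_6$, diamond)-free graphs. \emph{J. Graph Theory} 97, 2021.

\bibitem{CHMS23} A.~Carbonero, P.~Hompe, B.~Moore and S.~Spirkl. A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number. \emph{J. Combin. Theory Ser. B} 158, 2023.

\bibitem{CCDO26} M.~Chudnovsky, L.~Cook, J.~Davies and S.~Oum. Reuniting $\chi$-boundedness with polynomial $\chi$-boundedness. \emph{J. Combin. Theory Ser. B} 176, 2026.

\bibitem{CRST06} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas. The strong perfect graph theorem. \emph{Ann. of Math.} 164, 2006.

\bibitem{EH66} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17, 1966.

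\bibitem{Es17} L.~Esperet. \emph{Graph colorings, flows and perfect matchings}. Habilitation thesis, Universit\'e Grenoble Alpes, 2017.

\bibitem{GIP24} A.~Gir\~ao, F.~Illingworth, E.~Powierski, M.~Savery, A.~Scott, Y.~Tamitegama and J.~Tan. Induced subgraphs of induced subgraphs of large chromatic number. \emph{Combinatorica} 44, 2024.

\bibitem{GHJM23} J.~Goedgebeur, S.~Huang, Y.~Ju and O.~Merkel. Colouring graphs with no induced six-vertex path or diamond. \emph{Theoret. Comput. Sci.} 941, 2023.

\bibitem{Gy87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19, 1987.

\bibitem{HMST25} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon. K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families. \emph{J. Combin. Theory Ser. B} 172, 2025.

\bibitem{JLR00} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{JSS24} B.~Janzer, R.~Steiner and B.~Sudakov. Chromatic number and regular subgraphs. arXiv:2410.02437, 2024.

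\bibitem{JH23} Y.~Ju and S.~Huang. Near optimal colourability on hereditary graph families. arXiv:2303.18003, 2023.

\bibitem{KM18} T.~Karthick and S.~Mishra. On the chromatic number of ($P_6$, diamond)-free graphs. \emph{Graphs Combin.} 34, 2018.

\bibitem{KP94} H.~A.~Kierstead and S.~G.~Penrice. Radius two trees specify $\chi$-bounded classes. \emph{J. Graph Theory} 18, 1994.

\bibitem{LW26} K.~Lan and H.~Wang. An optimal $\chi$-bound for $\{P_7,\text{diamond}\}$-free graphs. arXiv:2611.03083, 2026.

\bibitem{NO26} T.~Nguyen and S.~Oum. Ramsey-type $\chi$-bounds for $\chi$-bounded graph classes. arXiv:2605.08848, 2026.

\bibitem{PRS95} L.~Pyber, V.~R\"odl and E.~Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem{RM26} N.~Rahimi and D.~A.~Mojdeh. Pollyanna and polynomially $\chi$-bounded graph classes. arXiv:2602.14542, 2026.

\bibitem{Sc86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

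\bibitem{Sc97} A.~Scott. Induced trees in graphs of large chromatic number. \emph{J. Graph Theory} 24, 1997.

\bibitem{Wa80} S.~Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. \emph{J. Combin. Theory Ser. B} 29, 1980.

\end{thebibliography}

\end{document}
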